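# Oblique two-dimensional Bessel processes by a single Picard iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lépingle's existence and uniqueness theorems for Brownian motion in the quadrant with oblique electrostatic repulsion from the sides. For a Bessel process $X$ with an added drift $f$, the singular term $\alpha/X$ depends on $f$ monotonically and nonexpansively in $L^1(dt)$, path by path. This gives uniqueness, and it lets one iteration construct the solution for all signs of the interaction. The proof also removes some of the original hypotheses.

## 1. The theorem and its background

Fix a filtered probability space satisfying the usual conditions. Let $(B,C)$ be a planar $(\mathcal F_t)$-Brownian motion started at $0$, with unit variances and correlation $\rho\in[-1,1]$. Let $Z_0=(X_0,Y_0)$ be an $\mathcal F_0$-measurable point of $S=[0,\infty)^2$. For $\alpha,\delta>0$ and $\beta,\gamma\in\mathbb R$, consider

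$$
\begin{aligned}
X_t&=X_0+B_t+\alpha\int_0^t\frac{ds}{X_s}+\beta\int_0^t\frac{ds}{Y_s},\\
Y_t&=Y_0+C_t+\gamma\int_0^t\frac{ds}{X_s}+\delta\int_0^t\frac{ds}{Y_s}.
\end{aligned}\tag{1}
$$

A *solution* is a continuous adapted $S$-valued process $Z=(X,Y)$ such that, almost surely, $1/X$ and $1/Y$ are locally integrable and (1) holds for all $t$. Here $1/0=\infty$, so $X_t,Y_t>0$ for almost every $t$. The filtration may be the augmented one generated by $(Z_0,B,C)$, so existence below is strong existence.

Put
$$\kappa=\frac{|\beta\gamma|}{\alpha\delta}.$$
For $\lambda,\mu\ge0$, write
$$a=\lambda\alpha+\mu\gamma,\qquad b=\lambda\beta+\mu\delta,\qquad v=\lambda^2+2\rho\lambda\mu+\mu^2 .$$
Under (1), the process $\lambda X+\mu Y$ has drift $a/X+b/Y$ and quadratic variation $vt$. We say that the *corner condition* holds if one of the following does:

- **(Q)** $\beta,\gamma\ge0$ and $\rho\le\alpha+\delta$.
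- **(L)** For some $\lambda,\mu\ge0$, not both zero, $a\ge0$, $b\ge0$ and $(\sqrt{\lambda a}+\sqrt{\mu b})^2\ge v/2$.

In the notation of [1], (Q) is $C_1$. Condition (L) is $C_3$ when $\lambda,\mu>0$. It is $C_{2a}$ ($\alpha\ge\frac12$, $\beta\ge0$) when $\mu=0$, and $C_{2b}$ ($\delta\ge\frac12$, $\gamma\ge0$) when $\lambda=0$.

**Theorem.**

1. *(Uniqueness.)* Any two solutions agree until their first visit to the corner $\mathbf 0=(0,0)$. If $\kappa\le1$, they agree at all times.
2. *(Corner.)* Under the corner condition, every solution almost surely satisfies $Z_t\ne\mathbf 0$ for all $t>0$.
3. *(Existence.)* A solution exists in each of these cases:
   - (a) $\kappa<1$;
   - (b) $\beta,\gamma\ge0$;
   - (c) $\beta\gamma<0$, and either $\kappa\le1$, or the corner condition holds and $Z_0\neq\mathbf 0$ a.s.;
   - (d) $\rho=-1$, $\gamma=-\alpha$, $\beta=-\delta$, and $Z_0\ne\mathbf 0$ a.s.
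4. *(Nonexistence.)* If $\beta,\gamma<0$ and $\kappa\ge1$, there is no solution except in case (d).

### Previous results

The best previous results I know are Lépingle's [1], which extend his treatment of $\rho=0$ in [2]. I know of no later proof. His "main theorems of existence and uniqueness" are Theorems 11, 13 and 14 of [1], and the first two rely on his Theorem 8. The theorem above contains all four.

| Result of [1] | Hypotheses | Conclusion | Parts used |
|---|---|---|---|
| Thm 8 | corner condition | the corner is not hit | 2 |
| Thm 11(1) | $\beta,\gamma\ge0$, corner condition | unique solution in $S\setminus\{\mathbf 0\}$ | 1, 2, 3(b) |
| Thm 11(2) | the same | a solution from $\mathbf 0$ | 3(b) |
| Thm 11(3) | the same, and $\kappa\le1$ | unique solution in $S$ | 1, 3(b) |
| Thm 13 | $\beta\gamma<0$, and $C_{2a}$ or $C_3$ | unique solution in $S\setminus\{\mathbf 0\}$ | 1, 2, 3(c) |
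| Thm 14(1) | $\beta,\gamma\le0$, $\kappa<1$ | unique solution in $S$ | 1, 3(a) |
| Thm 14(2)–(4) | $\beta,\gamma\le0$, $\kappa\ge1$ | unique solution in case (d), otherwise none | 1, 3(d), 4 |

The later sections of [1], on edges, martingales, absolute continuity and invariant laws, are not treated here.

The proof in [1] starts from Cépa's theorem on multivalued stochastic differential equations [3], together with an argument from [4, 5] showing that the resulting boundary term vanishes. It then makes four constructions:

- a change of variables and a truncation near each edge, followed by patching along successive visits to the two edges;
- a limit of initial points, to start from the corner;
- a Lipschitz approximation, for $\beta,\gamma\le0$;
- a multivalued equation on an interval, for case (d).

### What is new

We replace these constructions by one sequence $g_n=T^n0$, and the separate uniqueness arguments by one deterministic lemma. Both come from inequality (3) below. Multivalued equations, boundary terms and patching are not needed. Beyond basic stochastic calculus, we use only Girsanov's theorem and the existence of the classical one-dimensional Bessel process.

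The result is also stronger than that of [1] in two ways:

- For $\beta,\gamma\ge0$, existence needs no corner condition, and neither does uniqueness when $\kappa\le1$.
- For $\beta\gamma<0$ and $\kappa\le1$, existence and uniqueness hold from every initial point, including $\mathbf 0$, with no corner condition.

Uniqueness from the corner when $\kappa>1$ is left open, as it is in [1].

Several ideas are borrowed. Seeking the pushing term as a fixed point of one-dimensional problems is Harrison and Reiman's method for reflected Brownian motion [6]; see [7] for its critical case. Inequality (3) is an elementary analogue of the $L^1$ estimate of Brezis and Strauss for monotone nonlinearities [8], and it sharpens the comparison lemma of [1]. Parts 2 and 4 follow Lépingle's arguments in shortened form, and the method of part 2 goes back to McKean [9].

## 2. The one-dimensional equation

Let $\mathcal L$ be the space of progressively measurable processes $f$ such that, almost surely,
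$$\|f\|_t:=\int_0^t|f_s|\,ds<\infty\quad\text{for all }t.$$
Equalities and inequalities in $\mathcal L$ are meant $dt\otimes d\mathbb P$-almost everywhere. Convergence $f_n\to f$ in $\mathcal L$ means that, almost surely, $\|f_n-f\|_t\to0$ for all $t$.

We use the following classical fact [10, Chapter XI, §1]. For any $(\mathcal F_t)$-Brownian motion $W$, there is a continuous adapted $X\ge0$ with $1/X\in\mathcal L$ and
$$X_t=X_0+W_t+\alpha\int_0^t ds/X_s.$$
This is the Bessel process of dimension $2\alpha+1>1$. It is the square root of the strong solution of $dR=2\sqrt R\,dW+(2\alpha+1)\,dt$, $R_0=X_0^2$.

**Lemma 1.** *For each $f\in\mathcal L$ there is a unique continuous adapted process $X=\Phi(f)\ge0$ with $1/X\in\mathcal L$ and*
$$X_t=X_0+B_t+\alpha\int_0^t\frac{ds}{X_s}+\int_0^tf_s\,ds.\tag{2}$$
*The map $\Phi$ preserves order. If $X=\Phi(f)$ and $\tilde X=\Phi(\tilde f)$, then*
$$|X_t-\tilde X_t|+\alpha\,\|1/X-1/\tilde X\|_t\le\|f-\tilde f\|_t\qquad\text{for all }t.\tag{3}$$

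*Proof.* Let $X,\tilde X$ solve (2) with drifts $f,\tilde f$. The difference $u=X-\tilde X$ is absolutely continuous and $u_0=0$, so $u_t^+=\int_0^t\mathbf 1_{\{u>0\}}\,du$. Since $u>0$ exactly when $1/\tilde X>1/X$, this reads
$$u_t^++\alpha\int_0^t\Big(\frac1{\tilde X}-\frac1X\Big)^+ds=\int_0^t\mathbf 1_{\{u>0\}}(f-\tilde f)\,ds\le\int_0^t(f-\tilde f)^+\,ds .$$
Thus $f\le\tilde f$ implies $X\le\tilde X$. Exchanging the two solutions and adding gives (3), and hence uniqueness.

For existence, suppose first that $f$ is bounded and vanishes after a deterministic time. By Girsanov's theorem, $W=B+\int_0^\cdot f\,ds$ is a Brownian motion under a probability equivalent to $\mathbb P$. The Bessel process driven by $W$ satisfies (2) almost surely under that probability, and therefore under $\mathbb P$.

For general $f$, put $f^k_t=f_t\mathbf 1_{\{|f_t|\le k,\ t\le k\}}$ and $X^k=\Phi(f^k)$. Then $f^k\to f$ in $\mathcal L$. By (3), $X^k$ converges locally uniformly, almost surely, to a continuous adapted $X\ge0$. By (3) and Fatou's lemma,
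$$\alpha\|1/X^k-1/X\|_t\le\|f^k-f\|_t\to0.$$
So $1/X\in\mathcal L$, and (2) passes to the limit. ∎

Let $\Psi$ be the same map with $(Y_0,C,\delta)$ in place of $(X_0,B,\alpha)$. System (1) now says
$$X=\Phi(\beta/Y),\qquad Y=\Psi(\gamma/X).$$
Each map involves only one Brownian motion, so $\rho=\pm1$ causes no difficulty.

## 3. Uniqueness

Given two pairs $Z=(X,Y)$ and $\tilde Z=(\tilde X,\tilde Y)$, put
$$p_t=\|1/X-1/\tilde X\|_t,\qquad q_t=\|1/Y-1/\tilde Y\|_t .$$
If both are solutions, (3) gives, for all $t$,
$$|X_t-\tilde X_t|+\alpha p_t\le|\beta|q_t,\qquad |Y_t-\tilde Y_t|+\delta q_t\le|\gamma|p_t.\tag{4}$$
Part 1 therefore follows from the next lemma, which is deterministic.

**Lemma 2.** *Let $Z,\tilde Z$ be continuous paths in $S$ whose coordinates have locally integrable reciprocals and satisfy (4). Then $Z=\tilde Z$ up to time $\tau=\inf\{t\ge0:Z_t=\mathbf 0\}$. If $\kappa\le1$, then $Z=\tilde Z$ at all times.*

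*Proof.* By (4), $|\beta|q_t\le\kappa\alpha p_t$ and $|\gamma|p_t\le\kappa\delta q_t$. Substituting these back into (4) gives
$$|X_t-\tilde X_t|\le(\kappa-1)\alpha p_t,\qquad|Y_t-\tilde Y_t|\le(\kappa-1)\delta q_t .$$
This settles the case $\kappa\le1$.

For $\kappa>1$, let $s=\inf\{t:Z_t\ne\tilde Z_t\}$ and suppose $s<\tau$. The paths agree at time $0$ by (4), so continuity gives $Z_s=\tilde Z_s\ne\mathbf 0$. By symmetry, assume $X_s>0$. On some interval $[s,s+\varepsilon]$, both $X$ and $\tilde X$ exceed a constant $m>0$, and so
$$|X_t-\tilde X_t|\le\frac{(\kappa-1)\alpha}{m^2}\int_s^t|X_r-\tilde X_r|\,dr .$$
Gronwall's lemma gives $X=\tilde X$ on this interval. Hence $p_{s+\varepsilon}=0$, and (4) gives $Y=\tilde Y$ there as well. This contradicts the definition of $s$. ∎

## 4. The corner

Part 2 is the case $\tau=\infty$ of the following lemma.

**Lemma 3.** *Assume the corner condition. Let $Z=(X,Y)$ be continuous, adapted and $S$-valued, with $1/X,1/Y\in\mathcal L$. Suppose that (1) holds up to a stopping time $\tau$. Then, almost surely, $Z_t\ne\mathbf 0$ for all finite $t\in(0,\tau]$.*

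*Proof.* Put $N=X^2+Y^2$ under (Q), and $N=\lambda X+\mu Y$ under (L). We apply Itô's formula to $\log N$ before time $\tau$, while $N>0$. Under (Q), its drift is
$$\frac2N\Big(\alpha+\delta+\beta\frac XY+\gamma\frac YX-\rho\,\frac{2XY}N\Big),$$
which is nonnegative because $0\le2XY\le N$. Under (L), its drift is
$$\frac1{N^2}\Big((\lambda X+\mu Y)\Big(\frac aX+\frac bY\Big)-\frac v2\Big)\ge\frac{(\sqrt{\lambda a}+\sqrt{\mu b})^2-v/2}{N^2}\ge0,$$
by the Cauchy–Schwarz inequality.

Fix a rational $r\ge0$, an integer $K\ge2$, and $0<\varepsilon<1/K$. On the event $\{r<\tau,\ 1/K<N_r<K\}\in\mathcal F_r$, start the process $\log(K/N)$ at time $r$. Stop it at $\tau$ or when $N$ leaves $(\varepsilon,K)$, whichever comes first. This is a nonnegative supermartingale starting below $2\log K$. So the probability that the event occurs and $N$ is stopped at level $\varepsilon$ is at most
$$\frac{2\log K}{\log(K/\varepsilon)},$$
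which tends to $0$ with $\varepsilon$.

The process $N$ is continuous and positive at almost every time. If it vanishes at a finite $t\in(0,\tau]$, then for some pair $(r,K)$ it is stopped at level $\varepsilon$ for every $\varepsilon<1/K$. There are countably many pairs, so this has probability zero. ∎

## 5. Existence

Define $T:\mathcal L\to\mathcal L$ by solving the two equations in turn:
$$X=\Phi(\beta g),\qquad Y=\Psi(\gamma/X),\qquad Tg=1/Y .$$
If $Tg=g$, then $(X,Y)$ solves (1). Two applications of Lemma 1 give
$$\|Tg-T\tilde g\|_t\le\kappa\,\|g-\tilde g\|_t ,\tag{5}$$
so $T$ is continuous. They also show that $T$ preserves order if $\beta\gamma\ge0$, and reverses order if $\beta\gamma<0$.

Set
$$g_0=0,\qquad g_{n+1}=Tg_n\ge0 .$$
If $(g_n)$ converges in $\mathcal L$, its limit is a fixed point. If $\beta\gamma\ge0$, the sequence increases, because $g_0\le g_1$.

**Case (a).** By (5),
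$$\sum_n\|g_{n+1}-g_n\|_t\le\frac{\|g_1\|_t}{1-\kappa}.$$
So $(g_n)$ converges almost everywhere and in $\mathcal L$.

**Case (b).** Since $\gamma\ge0$ and $\Psi$ preserves order, $g_n\le1/\Psi(0)\in\mathcal L$. The increasing sequence $(g_n)$ converges in $\mathcal L$ by dominated convergence.

**Case (c).** Now $T$ reverses order, so $g_n\ge0$ implies $g_{n+1}\le g_1$. Also, $T^2$ preserves order and $g_0\le g_2$. Hence $(g_{2n})$ increases and converges in $\mathcal L$ to some $g\le g_1$, with $T^2g=g$. Put
$$X=\Phi(\beta g),\qquad Y=\Psi(\gamma/X),\qquad\tilde X=\Phi(\beta/Y),\qquad\tilde Y=\Psi(\gamma/\tilde X).$$
Then $1/\tilde Y=T^2g=g$, so $X=\Phi(\beta/\tilde Y)$. By (3), the pairs $(X,Y)$ and $(\tilde X,\tilde Y)$ satisfy (4), just as two solutions would. So Lemma 2 applies.

If $\kappa\le1$, it gives $Y=\tilde Y$, and $(X,Y)$ is a solution.

Otherwise it gives $Y=\tilde Y$ up to the first time $\tau$ at which $(X,Y)=\mathbf 0$. So $(X,Y)$ satisfies (1) up to $\tau$. We have $\tau>0$ because $Z_0\ne\mathbf 0$, and Lemma 3 then forces $\tau=\infty$.

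**Case (d).** The sequence $(g_n)$ increases, so it suffices to show that $\sup_n\|g_n\|_t<\infty$ almost surely, for each $t$. Put
$$c=X_0+Y_0>0,\qquad X^n=\Phi(-\delta g_n),\qquad Y^n=\Psi(-\alpha/X^n)=1/g_{n+1}.$$
Since $C=-B$, adding the equations for $X^n$ and $Y^n$ gives
$$X^n_t+Y^n_t=c+\delta\int_0^t(g_{n+1}-g_n)\,ds\ge c .$$
Multiplying by $g_n$ and using $Y^ng_n\le1$, we get $X^ng_n\ge cg_n-1$. With $M^n=2\int_0^\cdot X^n\,dB$, Itô's formula yields
$$
\begin{aligned}
0\le(X^n_t)^2&=X_0^2+M^n_t+(2\alpha+1)t-2\delta\int_0^tX^ng_n\,ds\\
&\le X_0^2+M^n_t+(2\alpha+2\delta+1)t-2\delta c\,\|g_n\|_t .
\end{aligned}
$$
In particular, for each constant $K$, the local martingale $\mathbf 1_{\{X_0\le K\}}M^n$ is bounded below on bounded time intervals. Its expectation is therefore at most $0$, and
$$2\delta\,\mathbb E\big[c\,\|g_n\|_t\,;\,X_0\le K\big]\le K^2+(2\alpha+2\delta+1)t .$$
By monotone convergence, $\sup_n\|g_n\|_t<\infty$ almost surely on $\{X_0\le K\}$. As $K$ is arbitrary, part 3 is proved. ∎

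## 6. Nonexistence

Suppose that $\beta,\gamma<0$, that $\beta\gamma\ge\alpha\delta$, and that a solution exists. Take $(\lambda,\mu)$ to be either $(-\gamma,\alpha)$ or $(\delta,-\beta)$. In both cases, one of $a,b$ is $0$ and the other is $\alpha\delta-\beta\gamma\le0$. Hence
$$0\le\lambda X_t+\mu Y_t\le\lambda X_0+\mu Y_0+\lambda B_t+\mu C_t\qquad\text{for all }t.$$
A Brownian motion with positive variance is unbounded below, so
$$v=(\lambda-\mu)^2+2(1+\rho)\lambda\mu=0 .$$
Applied to both choices, this gives $\rho=-1$, $\gamma=-\alpha$ and $\beta=-\delta$. Adding the equations in (1) then gives $X_t+Y_t=X_0+Y_0$. Since $X_t>0$ for almost every $t$, we must have $Z_0\ne\mathbf 0$ almost surely. This is case (d). Part 4 follows, and the theorem is proved. ∎
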